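\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\pp}{\parallel}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\title[Regular maps with odd square-free Euler characteristic]{Regular maps with odd square-free Euler characteristic, and the structure of regular maps on arbitrary surfaces}
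\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We classify the regular maps on every surface whose Euler characteristic $\chi$ is odd and square-free. These are about $40.5\%$ of all closed non-orientable surfaces, while the classifications known so far cover sets of surfaces of density zero. The maps form six explicit families, and we decide when two of them are isomorphic.

For arbitrary odd $\chi$, every regular map belongs to the same six families after we factor out the largest normal subgroup whose order involves only primes $p$ with $p^2\mid\chi$. On any surface with $\chi\ne0$, orientable or not, every regular map is a cover of degree at most $(2s)^\kappa$ of a parallel product of dihedral, affine and projective pieces. Here $s$ is the powerful part of $\chi$ and $\kappa$ is an absolute constant. There is a corresponding theorem for all finite groups acting on closed surfaces.
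\end{abstract}

\section{Introduction}\label{s:intro}

A \emph{map} is a connected graph drawn on a closed surface so that every complementary region is an open disc. It is \emph{regular} if its automorphism group $G$ is transitive on flags. In that case $G$ is generated by the reflections $a,b,c$ in the sides of one flag, and
\begin{equation}\label{e:abc}
a^2=b^2=c^2=(ac)^2=1 .
\end{equation}
A finite group with an ordered generating triple satisfying \eqref{e:abc} will be called a \emph{marked group}. Generators are allowed to be trivial, and isomorphisms and quotients of marked groups are required to respect the triple. Regular maps correspond to the marked groups in which $a$, $b$, $c$ and $ac$ are all non-trivial, and we identify the two notions; see \cite{BS,Sir} for the background.

The \emph{type} is $\{m,n\}$, where $m$ and $n$ are the orders of $ab$ and $bc$. The Euler characteristic of a regular map is given by
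\begin{equation}\label{e:euler}
-\chi=|G|\,\mu(m,n),\qquad\text{where}\quad \mu(m,n)=\frac14-\frac1{2m}-\frac1{2n}.
\end{equation}
If $\chi<0$ then $4|\chi|<|G|\le84|\chi|$. The surface is orientable exactly when some homomorphism $G\to\{\pm1\}$ takes each of $a,b,c$ to $-1$, and then $\chi$ is even. Exchanging $a$ with $c$ gives the \emph{dual}, which we indicate by a star. The \emph{parallel product} $G_1\pp G_2$ of two marked groups \cite{Wil} is the subgroup of $G_1\times G_2$ generated by $(a_1,a_2)$, $(b_1,b_2)$ and $(c_1,c_2)$. It is their smallest common cover.

A basic problem in the subject is to list the regular maps on a given surface. Breda d'Azevedo, Nedela and \v{S}ir\'a\v{n} \cite{BNS} were the first to solve it for infinitely many surfaces, namely those with $\chi=-p$ for a prime $p$. Later work treats $\chi=-2p$ in the orientable case \cite{CST}, $-p^2$ \cite{CPS10}, $-3p$ \cite{CNS}, $-p^3$ and $-p^4$ (see \cite{LT2}), and products of two primes \cite{LT1}. Conder, Gill and \v{S}ir\'a\v{n} \cite{CGS} deal with all odd prime powers $-r^d$, describing $G$ modulo a normal $r$-subgroup. They end by suggesting that a theorem of that kind should hold much more generally, while expecting serious technical difficulties already for two primes. For square-free $\chi$, Hua, Li, Zhang and Zhou \cite{HLZZ} have characterised the groups that can act arc-transitively on a map, and have given some infinite families of regular maps, as a step towards a classification.

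We prove three theorems, none of which restricts the number of prime factors of $\chi$. The first is a complete classification for odd square-free $\chi$. The second confirms the suggestion of \cite{CGS} for every odd $\chi$, and the third applies to every surface with $\chi\neq0$.

The statements use five kinds of marked group. We write $D_k$ for the dihedral group of order $2k$. For an element $\tau$ of a finite field, $t(\tau)$ denotes the order of the matrix $\left(\begin{smallmatrix}0&-1\\1&\tau\end{smallmatrix}\right)$.

\begin{itemize}
\item $\cD(k)$ is $\langle b,c\rangle\cong D_k$, where $bc$ has order $k$, with $a=1$.
\item $\cH(k)$ is $\langle b,c\rangle\cong D_{2k}$, where $bc$ has order $2k$, with $a=(bc)^k$.
\item $\cT$ is $S_4$, with $a=(12)(34)$, $b=(23)$ and $c=(12)$.
\item $\cA(p,\tau)$, for an odd prime $p$ and $\tau\in\F_p\setminus\{\pm2\}$, is the group of affine transformations of $\F_p^2$ generated by
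\[
a\colon v\mapsto\begin{pmatrix}2\\0\end{pmatrix}-v,\qquad b=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad c=\begin{pmatrix}1&\tau\\0&-1\end{pmatrix}.
\]
If $d$ is odd and square-free and $\sigma=(\sigma_p)_{p\mid d}$, then $\cA(d,\sigma)$ is the parallel product of the $\cA(p,\sigma_p)$. It is trivial for $d=1$.
\item Let $q\ge5$ be an odd prime power, let $\alpha,\beta\in\F_q$, and put $\gamma=4-\alpha-\beta$. Call $(\alpha,\beta)$ \emph{admissible} if $\alpha\beta\gamma\ne0$, the field $\F_q$ is generated by $\alpha$ and $\beta$, and the unordered list $t(\alpha-2)$, $t(\beta-2)$, $t(\gamma-2)$ is neither $3,3,4$ nor (for $q\neq5$) $3,5,5$. For such a pair, choose $\sA,\sC\in\GL_2(q)$ with
\[
\sA^2=-\gamma/\beta,\qquad \sC^2=-\gamma/\alpha,\qquad \sA\sC=-\sC\sA .
\]
Then $\cP(\alpha,\beta)$ is generated by the images $a,b,c$ in $\PGL_2(q)$ of $\sA$, $\sA+\sC+\sA\sC$ and $\sC$.
\end{itemize}

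These pieces are known. The affine maps occur in \cite{JM} and \cite{LT1}, and maps over $\PSL_2(q)$ and $\PGL_2(q)$ were described in \cite{Sah,CPS08}. What we determine is exactly how they combine, and that nothing else occurs.

\begin{thm}\label{t:sqfree}
Let $N$ be an odd square-free positive integer. Up to duality, the regular maps with Euler characteristic $-N$ are precisely the maps in Table~{\rm\ref{tab}} for which the entry in the last column equals $N$. Two maps in the table are isomorphic if and only if they lie in the same row and have the same parameters, where pairs $(\alpha,\beta)$ are taken up to automorphisms of $\F_q$.
\end{thm}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & Map & $G$ & $\{m,n\}$ & $-\chi$\\ \hline
S1 & $\cD^*(j)\pp\cD(k)\pp\cA(d,\sigma)\pp\cA^*(e,\tau)$ & $C_{de}^{\,2}\rtimes(D_j\times D_k)$ & $\{2dj,2ek\}$ & $de(dejk-dj-ek)$\\
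S2 & $\cH(k)\pp\cA(d,\sigma)$ & $C_d^{\,2}\rtimes D_{2k}$ & $\{2d,2k\}$ & $d(dk-d-k)$\\
S3 & $\cT\pp\cD(\ell)$ & $C_2^{\,2}\rtimes D_\ell$ & $\{4,\ell\}$ & $\ell-4$\\ \hline
L1 & $\cP(\alpha,\beta)$ & $\PSL_2(q)$ & $\{m_0,n_0\}$ & $\frac12q(q^2-1)\mu(m,n)$\\
L2 & $\cP(\alpha,\beta)$ & $\PGL_2(q)$ & $\{m_0,n_0\}$ & $q(q^2-1)\mu(m,n)$\\
L3 & $\cP(\alpha,\beta)\pp\cD^*(\ell)$ & $(\PSL_2(q)\times C_\ell).2$ & $\{\lcm(\ell,m_0),n_0\}$ & $\ell q(q^2-1)\mu(m,n)$\\ \hline
\end{tabular}
\vspace{2mm}
\caption{The six families}\label{tab}
\end{table}

The parameters in Table~\ref{tab} range as follows. Let $\Theta(p,k)$ be the set of $\tau\in\F_p\setminus\{\pm2\}$ for which $2k/t(\tau)$ is an odd integer.
\begin{itemize}
\item[S1:] $j,k,d,e$ are odd positive integers, $de$ is square-free and prime to $jk$, $\sigma_p\in\Theta(p,k)$ for each prime $p\mid d$, and $\tau_p\in\Theta(p,j)$ for each prime $p\mid e$.
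\item[S2:] $k$ is even, $d$ is square-free and prime to $k$, and $\sigma_p\in\Theta(p,k)$ for each prime $p\mid d$.
\item[S3:] $\ell\equiv3$ mod $6$.
\end{itemize}
In the last three rows $(\alpha,\beta)$ is admissible, $m_0=t(\alpha-2)$ and $n_0=t(\beta-2)$.
\begin{itemize}
\item[L1:] $\alpha,\beta,\gamma$ are all squares in $\F_q$.
\item[L2:] $\alpha,\beta,\gamma$ are not all squares.
\item[L3:] $\alpha$ and $\gamma$ are squares, $\beta$ is not, and $\ell\ge3$ is odd.
\end{itemize}
Rows S1, L1 and L2 are closed under duality, and the dual of a map in any other row is not in the table. Since $|G|\le84N$, only finitely many parameters need to be examined for a given $N$. The soluble maps can be counted by a closed formula.

\begin{cor}\label{c:count}
For an odd prime $p$, put
\[
\theta(p,k)=\frac12\sum_{h=p\pm1}\bigl(\gcd(2k,h)-\gcd(k,h)\bigr)-\frac{1-(-1)^k}{2}.
\]
If $N$ is odd and square-free, then the number of isomorphism classes of regular maps with Euler characteristic $-N$ and soluble automorphism group is
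\[
\sum_{(j,k,d,e)}\ \prod_{p\mid d}\theta(p,k)\prod_{p\mid e}\theta(p,j)\ +\ 2\sum_{(k,d)}\ \prod_{p\mid d}\theta(p,k)\ +\ 2\varepsilon .
\]
The sums run over the integer parameters in rows {\rm S1} and {\rm S2} that give $-\chi=N$. Here $\varepsilon=1$ if $N\equiv5$ {\rm mod} $6$, and $\varepsilon=0$ otherwise.
\end{cor}

The same table governs all odd characteristics. Write $O_\pi(G)$ for the largest normal subgroup of $G$ whose order involves only primes in $\pi$.

\begin{thm}\label{t:odd}
Let $G$ be a regular map with odd Euler characteristic $\chi<0$, and let $\pi$ be the set of primes whose square divides $\chi$. Then $G/O_\pi(G)$ or its dual appears in Table~{\rm\ref{tab}}.
\end{thm}

For $\chi=-r^d$ this gives a description of $G$ modulo a normal $r$-subgroup, as in \cite{CGS}. Our last theorem drops the parity assumption and also bounds the subgroup that is factored out. The \emph{powerful part} of $\chi$ is the product of the prime powers $p^i$ with $i\ge2$ that exactly divide $\chi$. A finite group is \emph{monolithic} if it has a unique minimal normal subgroup, its \emph{socle}. It is of \emph{projective type} if it is monolithic with socle $\PSL_2(p)$, $\PSL_2(p^2)$ or $\PSL_2(p)\times\PSL_2(p)$ for an odd prime $p$.

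\begin{thm}\label{t:all}
There is an absolute constant $\kappa$ with the following property. Let the finite group $G$ act faithfully on a closed surface of Euler characteristic $\chi\ne0$, and let $s$ be the powerful part of $\chi$.
\begin{enumerate}
\item[{\rm(a)}] $G$ has a normal subgroup $R$ with $|R|\le(2s)^\kappa$ such that $G/R$ is a subdirect product of groups each of which is metabelian, or of the form $C_p^{\,2}\rtimes K$ with $K\le\GL_2(p)$ of order prime to $p$, or of projective type.
\item[{\rm(b)}] If $G$ is the automorphism group of a regular map on the surface, then it has a normal subgroup $R$ with $|R|\le(2s)^\kappa$ such that $G/R$ is a parallel product of marked groups of the following kinds:
\begin{itemize}
\item those in which one of $a$, $c$, $ac$ is trivial (so the group is dihedral or trivial);
\item the maps $\cA(p,\tau)$ and their duals;
\item marked groups of projective type.
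\end{itemize}
\end{enumerate}
\end{thm}

The bound does not involve the size of $\chi$, and most integers have a small powerful part. Indeed, the sum of the reciprocals of the powerful numbers exceeding $y$ is $O(y^{-1/2})$. So, outside a set of surfaces of upper density $O(D^{-1/(2\kappa)})$, every regular map is a cover of degree at most $D$ of a product as in (b). The bound is best possible apart from the value of $\kappa$; see Section~\ref{s:rem}. Part (a) covers chiral maps, hypermaps and automorphism groups of compact Riemann surfaces of genus at least $2$.

The method is to split a map into monolithic factors, an idea due to Orbani\'c \cite{Orb}, and to do so before solving any Diophantine equation. In Section~\ref{s:structure} we find all such factors belonging to an odd prime whose square does not divide $\chi$. Sections~\ref{s:sol} and~\ref{s:insol} reassemble them in the soluble and insoluble cases, proving Theorems~\ref{t:sqfree} and~\ref{t:odd}. Theorem~\ref{t:all} is proved in Section~\ref{s:all}, the only place where the full classification of finite simple groups is needed. Section~\ref{s:rem} contains examples and remarks.

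\section{Structural theory at primes whose square does not divide $\chi$}\label{s:structure}

We write $k_p$ for the largest power of the prime $p$ dividing $k$. Also $O(G)$ is the largest normal subgroup of odd order, $F(G)$ is the Fitting subgroup, and $\Phi(G)$ is the Frattini subgroup. For a marked group $G$ put
\[
\iota(G)=\gcd\bigl(|G:\langle b,c\rangle|,\ |G:\langle a,c\rangle|,\ |G:\langle a,b\rangle|\bigr).
\]
For a regular map the three indices count vertices, edges and faces, so $\iota(G)$ divides $\chi$. For odd $p$ we have
\begin{equation}\label{e:iota}
\iota(G)_p=|G|_p/\max(m_p,n_p).
\end{equation}
Passing to a quotient $G/Y$ divides each index by a divisor of $|Y|$. Hence $\iota(G/Y)$ divides $\iota(G)$. Moreover, if $G$ is a regular map and $|Y|$ is odd, then $G/Y$ is a regular map whose Euler characteristic has the same parity as that of $G$.

The following fact is well known; compare \cite{Kul} and \cite[Lemma 3.2]{CPS10}.

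\begin{lem}\label{l:sylow}
If a finite group $G$ acts faithfully on a closed surface with $\chi\ne0$, then every Sylow subgroup of $G$ has a cyclic or dihedral subgroup of index dividing $\chi$. The same holds for a marked group $G$, with $\iota(G)$ in place of $\chi$.
\end{lem}

\begin{proof}
Take an invariant triangulation in which the stabiliser of each simplex fixes it pointwise. These stabilisers are cyclic or dihedral. The orbits of a Sylow $p$-subgroup on simplices have $p$-power lengths with alternating sum $\chi$, so one of the lengths divides $\chi$. In a marked group, one of the three subgroups defining $\iota(G)$ has index with $p$-part $\iota(G)_p$, and we take a Sylow $p$-subgroup of it.
\end{proof}

We shall use a theorem of Huppert \cite[Theorem 10.12]{Isa}: \emph{if $p$ is odd and a finite group $H$ has a non-abelian metacyclic Sylow $p$-subgroup, then $p$ divides $|H:H'|$.} A $p$-group with a cyclic subgroup of index at most $p$ is metacyclic, so the theorem applies to such Sylow subgroups.

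For each minimal normal subgroup $X$ of a finite group $G$, choose a normal subgroup $Y_X$ maximal subject to $X\cap Y_X=1$. Every normal subgroup properly containing $Y_X$ contains $X$. Thus $G/Y_X$ is monolithic, with socle isomorphic to $X$.

\begin{lem}\label{l:tame}
Let $p$ be an odd prime, and let $H$ be a monolithic group whose socle is a $p$-group. Suppose that a Sylow $p$-subgroup of $H$ has a cyclic subgroup of index at most $p$. Then $Q=O_p(H)$ contains its centraliser. Moreover, either $H$ is metabelian, or $H\cong C_p^{\,2}\rtimes K$ with $K\le\GL_2(p)$ of order prime to $p$.
\end{lem}

\begin{proof}
Suppose that the layer $E$ of $H$ (the product of its subnormal quasi-simple subgroups) is non-trivial. Then $E$ contains the socle, which is soluble and so lies in $Z(E)$. As $E$ is perfect, Huppert's theorem shows that its Sylow $p$-subgroups are abelian. But then $p$ does not divide $|Z(E)\cap E'|$, by \cite[Theorem 5.3]{Isa}, a contradiction. So the generalised Fitting subgroup of $H$ is $F(H)=Q$, and $C_H(Q)\le Q$ by \cite[31.13]{Asc}. An automorphism group of $Q$ acting trivially on $Q/\Phi(Q)$ is a $p$-group. It follows that $H/Q$ acts faithfully on $Q/\Phi(Q)$. Also $O_p(H/Q)=1$.

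If $Q$ is cyclic, then $H/Q$ is abelian and we are done.

Next let $Q\cong C_p^{\,2}$. If $p$ divides $|H/Q|$, then $H/Q$ contains $\SL_2(p)$, and in particular $-1$. The centraliser of an involution inverting $Q$ is then a complement to $Q$. So a Sylow $p$-subgroup of $H$ is the unitriangular group of order $p^3$ and exponent $p$, contrary to hypothesis. Hence $H/Q$ has order prime to $p$, and the extension splits.

Otherwise $Q$ is $C_{p^i}\times C_p$ or the modular group of order $p^{i+1}$, with $i\ge2$; see \cite[Ch.~5, \S4]{Gor}. Its elements of order dividing $p$ map onto an invariant line in $Q/\Phi(Q)\cong C_p^{\,2}$. So $H/Q$ is triangular, and since $O_p(H/Q)=1$ it is abelian of order prime to $p$. If $Q$ is abelian we are done. If not, Huppert's theorem shows that $H'$ is a proper subgroup of $Q$, and all proper subgroups of the modular group are abelian.
\end{proof}

\begin{lem}\label{l:affine}
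The group $\cA(p,\tau)$ contains all translations, and they form its unique minimal normal subgroup. It is a regular map of type $\{2p,t\}$, where $t=t(\tau)$ is prime to $p$. If $t$ is even, its linear part (the quotient by the translations) is $\cH(t/2)$. If $t$ is odd, the map is orientable.
\end{lem}

\begin{proof}
The matrix $bc$ is the one defining $t(\tau)$, and its eigenvalues are distinct, so $t\ge3$ and $p\nmid t$. Since $\tau\ne\pm2$, neither eigenvector $(1,\pm1)^T$ of $b$ is an eigenvector of $c$. So the linear part $\langle-1,b,c\rangle$ is irreducible. The element $(ab)^2$ is the translation by $(2,-2)^T$. Hence $ab$ has order $2p$, and the translations form a minimal normal subgroup, which is unique because it is self-centralising.

If $t$ is even, then $(bc)^{t/2}=-1$, which is the linear part of $a$. If $t$ is odd, the linear part is $\langle b,c\rangle\times\langle-1\rangle$, and it has a homomorphism to $\{\pm1\}$ taking all three generators to $-1$.
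\end{proof}

\begin{prop}\label{p:atoms}
Let $p$ be an odd prime, and let $H$ be a monolithic marked group whose socle is a $p$-group. Suppose that $p^2\nmid\iota(H)$. Then either $H\cong D_{p^i}$ and one of $a,c,ac$ is trivial, or $H$ is $\cA(p,\tau)$ or $\cA^*(p,\tau)$ for some $\tau$.
\end{prop}

\begin{proof}
A Sylow $p$-subgroup $P$ has a cyclic subgroup of index at most $p$, by Lemma~\ref{l:sylow}. As $H/H'$ is a $2$-group, $P$ is abelian by Huppert's theorem. Lemma~\ref{l:tame} now gives $P=O_p(H)=C_H(P)$. So $H=P\rtimes K$, where $K$ has order prime to $p$ and acts faithfully.

Since $H$ is monolithic, $K$ acts indecomposably on $P$, and therefore $P$ is homocyclic \cite[Ch.~5, Theorem 2.2]{Gor}. Thus either $P$ is cyclic, or $P\cong C_p^{\,2}$ and $K$ is irreducible by Maschke's theorem. In the first case $K$ is cyclic, non-trivial and generated by involutions. Then $H\cong D_{p^i}$, and as this has no four-subgroup, one of $a,c,ac$ is trivial.

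In the second case, regard $H$ as a group of affine transformations of $\F_p^2$, and denote linear parts by bars. None of $a,c,ac$ is trivial, since $H$ is not dihedral. So these three elements are involutions, and none is a translation. The commuting involutions $\bar a,\bar c$ are simultaneously diagonalisable, so one of $\bar a,\bar c,\bar a\bar c$ equals $-1$. The other two are then reflections. By irreducibility, $\bar b$ is a reflection not lying in $\langle\bar a,\bar c\rangle$.

Suppose that $\bar a\bar c=-1$. Then $\bar a\bar b$ and $\bar b\bar c$ are non-trivial, of determinant $1$ and of order prime to $p$, so neither has eigenvalue $1$. Hence $ab$ and $bc$ each fix a point, and so have order prime to $p$. By \eqref{e:iota} we get $p^2\mid\iota(H)$, a contradiction.

Up to duality, therefore, $\bar a=-1$. Each of $b$ and $c$ fixes an affine line pointwise. These lines are not parallel, by irreducibility, and we take their common point as origin. The involution $a$ has a unique fixed point $u$. This is fixed by $c$, because $c$ commutes with $a$, and $u\ne0$, because $H$ fixes no point. By irreducibility $u$ and $bu$ form a basis, and in this basis $a,b,c$ have the form given in the definition of $\cA(p,\tau)$, for some $\tau\in\F_p$. Finally $\tau\ne\pm2$, since $bc$ is non-scalar of order prime to $p$.
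\end{proof}

\begin{prop}\label{p:decomp}
Let $G$ be a marked group such that $O_p(G)=1$ for every odd prime $p$ with $p^2\mid\iota(G)$, and put $B=G/O(G)$. Then
\[
G=B\pp M_1\pp\cdots\pp M_r ,
\]
where each $M_i$ is one of the marked groups in Proposition~{\rm\ref{p:atoms}}, for a prime $p$ with $p^2\nmid\iota(G)$. Moreover, each $M_i/O(M_i)$ is a quotient of $B$.
\end{prop}

\begin{proof}
Let $X$ run over the minimal normal subgroups of $G$ of odd order. By the odd order theorem each $X$ is a $p$-group, and $p^2\nmid\iota(G)$ by hypothesis. So Proposition~\ref{p:atoms} applies to $G/Y_X$. The intersection of $O(G)$ with all the $Y_X$ contains no minimal normal subgroup of $G$, and so is trivial. This gives the decomposition. The last assertion holds because $O(G)$ maps into $O(M_i)$.
\end{proof}

A regular map with odd characteristic has dihedral Sylow $2$-subgroups, by Lemma~\ref{l:sylow}. The Gorenstein--Walter theorem \cite{GW} then has the following consequence, proved in \cite[Proposition 2.1]{CGS}: \emph{if $G$ is a regular map with odd $\chi<0$, then $G/O(G)$ is a $2$-group, or $\PSL_2(q)$, or $\PGL_2(q)$, with $q$ odd.} For $q=3$ only $\PGL_2(3)\cong S_4$ is generated by involutions. In the next two sections we therefore assume the following.

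\medskip
\noindent{\bf Hypothesis 1:} {\sl $G$ is a regular map with odd Euler characteristic, $O_p(G)=1$ whenever $p^2\mid\iota(G)$, and $B=G/O(G)$ is a dihedral $2$-group, or $S_4$, or $\PSL_2(q)$ or $\PGL_2(q)$ with $q\ge5$ odd.}
\medskip

Under this hypothesis $G$ is non-orientable. So in Proposition~\ref{p:decomp} no factor $M_i$ has $ac=1$, and every affine factor has $t(\tau)$ even. Up to duality, each factor is thus of one of two kinds:
\begin{equation}\label{e:tops}
\begin{aligned}
&M_i=\cD(p^h), &&\text{with } M_i/O(M_i)=\cD(1);\\
&M_i=\cA(p,\tau), &&\text{with } M_i/O(M_i)=\cH\bigl((t(\tau)/2)_2\bigr).
\end{aligned}
\end{equation}

\section{The case where $G$ is soluble: families S1 to S3}\label{s:sol}

Comparing the orders of $bc$ gives
\begin{equation}\label{e:ids}
\cD(k)\pp\cD(k')=\cD(\lcm(k,k')),\qquad \cH(k)=\cH(k_2)\pp\cD(k/k_2).
\end{equation}
For odd $j$ and $k$, the group $\cD^*(j)\pp\cD(k)$ is all of $D_j\times D_k$, because $a,(ab)^2$ generate the first factor and $c,(bc)^2$ generate the second. Its type is $\{2j,2k\}$. In particular $\cH(1)=\cD^*(1)\pp\cD(1)$, and this is self-dual.

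In what follows, $G_0$ denotes either $\cD^*(j)\pp\cD(k)$ with $j,k$ odd, or $\cH(k)$ with $k$ even. In the second case we put $j=1$. In both cases $G_0$ is a supersoluble regular map of order $4jk$ and type $\{2j,2k\}$.

\begin{lem}\label{l:glue}
Let $H$ be the parallel product of $G_0$ with distinct maps of the form $\cA(p,\sigma)$ with $\sigma\in\Theta(p,k)$ or (only if $k$ is odd) $\cA^*(p,\tau)$ with $\tau\in\Theta(p,j)$.
\begin{enumerate}
\item[{\rm(a)}] The kernel $U$ of $H\to G_0$ embeds in the product of the translation groups of the affine factors, and projects onto each of them.
\item[{\rm(b)}] If $p$ is the prime of an affine factor and $p^2\nmid\iota(H)$, then $p\nmid jk$, and no other affine factor has the same prime.
\item[{\rm(c)}] Rows {\rm S1} and {\rm S2} of Table~{\rm\ref{tab}} give the correct group, type and characteristic, and different parameters give non-isomorphic maps.
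\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{l:affine}, \eqref{e:ids} and the definition of $\Theta$, the linear part of every affine factor is a quotient of $G_0$. So $U$ projects into each translation group. Its image there is normal in the affine factor. The image is non-trivial, because $G_0$ is supersoluble and the affine factor is not. This proves (a).

The type $\{m,n\}$ of $H$ is obtained by taking least common multiples over the factors. Each $t(\sigma)$ divides $2k$ and each $t(\tau)$ divides $2j$. Hence $m$ is the least common multiple of $2j$ and the primes of the unstarred affine factors, and $n$ is that of $2k$ and the primes of the starred ones.

In (b) we therefore have $m_p,n_p\le\max(p,j_p,k_p)$, while $|H|_p=|U|_p\,j_pk_p$ with $|U|_p\ge p^2$. By \eqref{e:iota}, the assumption $p^2\nmid\iota(H)$ forces $p\nmid jk$ and $|H|_p=p^2$. The kernel of the projection onto an affine factor with prime $p$ then has order prime to $p$. That factor has no non-trivial normal subgroup of order prime to $p$, so the kernel is $O_{p'}(H)$. Thus the factor is unique.

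In (c) the primes are distinct and prime to $|G_0|$, so $U\cong C_{de}^{\,2}$ and $H=U\rtimes G_0$, where $e=1$ in row S2. The type is $\{2dj,2ek\}$, and \eqref{e:euler} gives the characteristic. The primes dividing $de$ are those $p$ for which $H$ has a chief factor of order $p^2$. Then $d=\gcd(de,m)$, and $j,k$ are determined by the type. Finally, $\sigma_p$ and $\tau_p$ are the traces of $bc$ and $ab$, respectively, on the chief factor of order $p^2$.
\end{proof}

\begin{prop}\label{p:2gp}
Assume Hypothesis~$1$. If $B$ is a $2$-group, then $G$ or its dual lies in row {\rm S1} or {\rm S2}.
\end{prop}

\begin{proof}
The regular map $B$ has odd characteristic. If $|B|=4$, then $b\in\{a,c,ac\}$. The first two possibilities give characteristic $2$, so $B=\cH(1)$.

If $|B|\ge8$, the central involution $z$ lies in the four-group $\langle a,c\rangle$ and in $\Phi(B)$. If $z=ac$, then $B=\langle a,b\rangle=\langle b,c\rangle$, and the characteristic $2-|B|/4$ is even. So up to duality $z=a$, and then $B=\langle b,c\rangle$. In all cases we may now suppose that $B=\cH(2^f)$ with $f\ge0$.

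We compare $B$ with the quotients in \eqref{e:tops}, each of which is a quotient of $B$. If $f=0$, then every affine factor has $t(\tau)/2$ odd. If $f\ge1$, then $\langle a\rangle$ is the unique minimal normal subgroup of $B$, so $a=1$ in every proper quotient. This excludes factors $\cD^*(p^h)$, and shows that $M_i/O(M_i)=B$ for every affine factor $M_i$. Since $c$ is not central in $B$, no affine factor is starred, and each has $(t(\tau)/2)_2=2^f$.

Let $k$ be the least common multiple of $2^f$, the numbers $p^h$ for the factors $\cD(p^h)$, and the numbers $t(\tau)/2$ for the factors $\cA(p,\tau)$. Let $j$ be the least common multiple of the corresponding numbers for the starred factors. By \eqref{e:ids}, the parallel product of $B$, the dihedral factors and the linear parts of the affine factors is the group $G_0$ with these parameters. Hence $G$ is the parallel product of $G_0$ with its affine factors, whose traces lie in $\Theta(p,k)$ or $\Theta(p,j)$ as appropriate. Lemma~\ref{l:glue}(b) supplies the remaining conditions of rows S1 and S2.
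\end{proof}

We shall need all markings of $S_4$. Let $V$ be its normal four-group. The quotient $S_3$ is not generated by commuting involutions, so $b\notin V$ and $\langle a,c\rangle\ne V$. Thus $b$ is a transposition, and exactly one of $a,c,ac$ lies in $V$. If it is $a$, we may conjugate so that $a=(12)(34)$ and $c=(12)$. Then $b$ is one of $(13),(14),(23),(24)$, and these are conjugate under $\langle a,c\rangle$, so we obtain $\cT$. If it is $c$ we obtain $\cT^*$, and if it is $ac$ the map is orientable. In every case the orders of $ab$, $bc$ and $abc$ are $3,3,4$ in some order.

\begin{prop}\label{p:S4}
Row {\rm S3} of Table~{\rm\ref{tab}} gives the correct group, type and characteristic. Under Hypothesis~$1$, if $B\cong S_4$ then $G$ or its dual lies in that row.
\end{prop}

\begin{proof}
We have $\cT/V=\cD(3)$. So for $\ell\equiv3$ mod $6$, the kernel of $\cT\pp\cD(\ell)\to\cD(\ell)$ embeds in $V$ as a normal subgroup of $S_4$. It contains $a$, so it is all of $V$. The group therefore has order $8\ell$ and type $\{4,\ell\}$, with $\langle b,c\rangle$ a complement to $V$, and \eqref{e:euler} gives $-\chi=\ell-4$.

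Now let $B\cong S_4$. Up to duality $B=\cT$, whose only non-trivial $2$-group quotient is $\cD(1)$. By \eqref{e:tops}, every factor $M_i$ has the form $\cD(p^h)$. As $\cD(3)$ is a quotient of $\cT$, we get $G=\cT\pp\cD(\ell)$ with $\ell$ an odd multiple of $3$.
\end{proof}

\section{The case where $G$ is insoluble: families L1 to L3}\label{s:insol}

The next lemma is essentially contained in \cite{Sah,CPS08}. We include a proof, since our parameters are different.

\begin{lem}\label{l:proj}
Let $q\ge5$ be an odd prime power.
\begin{enumerate}
\item[{\rm(a)}] For admissible $(\alpha,\beta)$, the marked group $\cP(\alpha,\beta)$ is a well-defined regular map of type $\{t(\alpha-2),t(\beta-2)\}$. Its group is $\PSL_2(q)$ if $\alpha,\beta,\gamma$ are all squares, and $\PGL_2(q)$ otherwise.
\item[{\rm(b)}] $\cD^*(1)$ is a quotient of $\cP(\alpha,\beta)$ if and only if $\alpha$ and $\gamma$ are squares and $\beta$ is not.
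\item[{\rm(c)}] Every marking of $\PSL_2(q)$ or $\PGL_2(q)$ is isomorphic to $\cP(\alpha,\beta)$ for an admissible pair, which is unique up to automorphisms of $\F_q$.
\end{enumerate}
\end{lem}

\begin{proof}
For $1\ne g\in\PGL_2(q)$, let $\omega(g)$ be the value of $\mathrm{tr}^2/\det$ on a matrix representing $g$. Then $g$ is an involution if $\omega(g)=0$, and has order $t(\omega(g)-2)$ otherwise.

Every quaternion algebra over $\F_q$ is split. So for any $u,v\in\F_q^*$ there are matrices with $\sA^2=u$, $\sC^2=v$ and $\sA\sC=-\sC\sA$, and by the Skolem--Noether theorem the pair is unique up to conjugacy. The matrices $\sA,\sC,\sA\sC$ form a basis of the traceless matrices. Put $\sB=\sA+\sC+\sA\sC$, so that $\sB^2=w$, where $w=u+v-uv$. When $w\ne0$, the images $a,b,c$ of $\sA,\sB,\sC$ satisfy
\begin{equation}\label{e:omega}
\omega(ab)=\frac{4u}{w},\qquad\omega(bc)=\frac{4v}{w},\qquad\omega(abc)=-\frac{4uv}{w},
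\end{equation}
and these values have sum $4$. They equal $\alpha,\beta,\gamma$ exactly when $u=-\gamma/\beta$ and $v=-\gamma/\alpha$. For these $u,v$ we have $w=-4\gamma/(\alpha\beta)\ne0$, and
\begin{equation}\label{e:dets}
\det\sA=\gamma/\beta,\qquad\det\sB=4\gamma/(\alpha\beta),\qquad\det\sC=\gamma/\alpha .
\end{equation}

(a) We use Dickson's description of the subgroups of $\PGL_2(q)$ \cite{Dic}. A subgroup either fixes a point of the projective line over $\F_{q^2}$, or is dihedral, $A_4$, $S_4$ or $A_5$, or is conjugate to $\PSL_2(q_0)$ or $\PGL_2(q_0)$ for a subfield $\F_{q_0}$.

The group $H=\langle a,b,c\rangle$ contains a four-group, so it fixes no point. It is not $A_4$, being generated by involutions. If it were dihedral, one of $a,c,ac$ would commute with $b$, contrary to $\alpha\beta\gamma\neq0$. It is not $S_4$, since the orders of $ab,bc,abc$ are not $3,3,4$.

In $A_5$, the normaliser of a four-group is transitive on the twelve involutions outside it. So all markings of $A_5$ give the same list of three orders, and the marking $(12)(34)$, $(12)(35)$, $(13)(24)$ shows that the list is $3,5,5$. Hence $H\cong A_5$ only if $q=5$, and then $H=\PSL_2(5)$. In the subfield case $\alpha,\beta\in\F_{q_0}$, so $q_0=q$. Thus $H\ge\PSL_2(q)$. By \eqref{e:dets}, equality holds exactly when $\alpha,\beta,\gamma$ are all squares.

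(b) The condition is that $c\in\PSL_2(q)$ and $a,b\notin\PSL_2(q)$. Apply \eqref{e:dets}.

(c) The group is not dihedral, so $a,b,c,ac$ are involutions. Lift $a,b,c$ to traceless matrices $\sA,\sB,\sC$. Commuting traceless matrices are proportional, so $\sA\sC=-\sC\sA$. Write $\sB=\xi\sA+\eta\sC+\nu\sA\sC$. If a coefficient vanished, then one of $a,c,ac$ would be central. So we may multiply $\sA,\sB,\sC$ by $\nu/\eta$, $\nu/(\xi\eta)$, $\nu/\xi$, and assume that $\xi=\eta=\nu=1$. Define $\alpha,\beta,\gamma$ to be the three values in \eqref{e:omega}.

The elements $\alpha$ and $\beta$ generate $\F_q$, for otherwise the group would be conjugate into $\PGL_2(q_0)$ for a proper subfield. Suppose the list of orders is $3,3,4$ or $3,5,5$. After permuting $a,c,ac$, the group is a quotient of the Coxeter group $S_4$ or $A_5\times C_2$, respectively. This is possible only in the second case, with $q=5$. So the pair is admissible. Uniqueness holds because every automorphism of $\PSL_2(q)$ or $\PGL_2(q)$ is the product of a field automorphism and conjugation by an element of $\PGL_2(q)$.
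\end{proof}

\begin{prop}\label{p:insol}
Rows {\rm L1} to {\rm L3} of Table~{\rm\ref{tab}} give the correct group, type and characteristic. Under Hypothesis~$1$, if $B$ is insoluble then $G$ or its dual lies in one of these rows.
\end{prop}

\begin{proof}
Rows L1 and L2 are covered by Lemma~\ref{l:proj}(a). In row L3, the largest common quotient of $\cP(\alpha,\beta)$ and $\cD^*(\ell)$ is $\cD^*(1)$. By Goursat's lemma their parallel product has index $2$ in $\PGL_2(q)\times D_\ell$, and it contains $\PSL_2(q)\times C_\ell$. Also $n_0$ is even, since $bc\notin\PSL_2(q)$. So the type is $\{\lcm(\ell,m_0),n_0\}$, and \eqref{e:euler} gives the characteristic.

Now let $B$ be insoluble, so that $B=\cP(\alpha,\beta)$ by Lemma~\ref{l:proj}(c). It has at most one non-trivial $2$-group quotient, and that has order $2$. By \eqref{e:tops} there are no affine factors, and after dualising if necessary, every factor has the form $\cD^*(p^h)$. If there are no factors, we are in row L1 or L2. Otherwise $G=B\pp\cD^*(\ell)$ with $\ell\ge3$ odd, and Lemma~\ref{l:proj}(b) gives the conditions of row L3.
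\end{proof}

\begin{proof}[Proof of Theorems~{\rm\ref{t:sqfree}} and~{\rm\ref{t:odd}}]
In Theorem~\ref{t:odd}, the quotient $\overline G=G/O_\pi(G)$ is a regular map with odd characteristic, and $\overline G/O(\overline G)=G/O(G)$. If $p^2$ divides $\iota(\overline G)$, then it divides $\chi$, so $p\in\pi$ and $O_p(\overline G)=1$. Thus $\overline G$ satisfies Hypothesis~1, and Propositions~\ref{p:2gp}, \ref{p:S4} and~\ref{p:insol} prove Theorem~\ref{t:odd}.

If $\chi$ is square-free then $\pi$ is empty, so $G$ itself or its dual is in the table. Conversely, we have shown that every entry of the table is a regular map with the stated characteristic.

The rows are distinguished by $G/O(G)$. This is a four-group in S1, a larger $2$-group in S2, $S_4$ in S3, $\PSL_2(q)$ in L1, and $\PGL_2(q)$ in L2 and L3; the last two differ in whether $O(G)$ is trivial. Within a row the parameters are determined by Lemma~\ref{l:glue}(c), by the type in S3, and by Lemma~\ref{l:proj}(c) together with $\ell=|O(G)|$ in L1 to L3.

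Duality exchanges $(j,d,\sigma)$ with $(k,e,\tau)$ in S1, and $\alpha$ with $\beta$ in L1 and L2. In rows S2, S3 and L3, the map $G/O(G)$ has exactly one of $a,c$ in its derived subgroup, and which one is fixed by the row. So the duals of these maps are not in the table.
\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{c:count}}]
It remains only to show that $|\Theta(p,k)|=\theta(p,k)$. The elements $\tau\ne\pm2$ of $\F_p$ correspond, through $\tau=\zeta+\zeta^{-1}$, to pairs $\{\zeta,\zeta^{-1}\}$ with $\zeta\ne\pm1$ in the subgroup of $\F_{p^2}^*$ of order $p-1$ or $p+1$. We have $\tau\in\Theta(p,k)$ exactly when $\zeta^k=-1$. A cyclic group of even order $h$ contains $\gcd(2k,h)-\gcd(k,h)$ solutions of this equation. When $k$ is odd, the solution $\zeta=-1$ must be discarded from both groups.
\end{proof}

\section{Arbitrary surfaces: proof of Theorem \ref{t:all}}\label{s:all}

We prove the two parts together. Call a quotient of $G$ \emph{basic} if it is of one of the three kinds listed in the part being proved. Let $R$ be the intersection of the kernels of all basic quotients. Then $G/R$ has the required form, and our task is to bound $|R|$.

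In this section $\pi$ consists of $2$ and the primes whose square divides $\chi$. Put $\lambda_2=2\chi_2$, and $\lambda_p=\chi_p$ for odd $p$. By Lemma~\ref{l:sylow}, every Sylow $p$-subgroup of every section of $G$ has a cyclic subgroup of index dividing $\lambda_p$. Also
\[
\Lambda:=\prod_{p\in\pi}\lambda_p\le4s .
\]

\begin{lem}\label{l:fit}
$|F(R)|\le\Lambda^6$.
\end{lem}

\begin{proof}
First let $p\notin\pi$. If $O_p(R)\ne1$, then it contains a minimal normal subgroup $X$ of $G$. The quotient $G/Y_X$ is basic, by Lemma~\ref{l:tame} in part (a) and by Proposition~\ref{p:atoms} in part (b). So $X\le R\le Y_X$, which is false. Hence $O_p(R)=1$.

Now let $p\in\pi$, and write $Q=O_p(R)$ and $\lambda=\lambda_p\ge2$. Take a cyclic subgroup of $Q$ of index dividing $\lambda$. Every $\lambda$-th power in $Q$ fixes all its cosets, and so lies in it. Thus the $\lambda$-th powers generate a characteristic cyclic subgroup $Q_1$, of index at most $\lambda^2$ in $Q$. Let $X$ be the subgroup of squares in $Q_1$, and put $G_1=C_G(X)$. Then $X$ is normal in $G$, and $|Q:X|\le2\lambda^2$.

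We claim that the image of $R$ in $G/G_1'$ has order at most $4$. In part (a) the image is trivial, since $G/G_1$ is abelian and so $G/G_1'$ is metabelian.

In part (b), $G$ acts on $Q_1$ through an abelian group generated by involutions. An automorphism of order at most $2$ of a cyclic $p$-group either fixes or inverts the subgroup of squares. Hence $|G:G_1|\le2$, and so one of $a,c,ac$ lies in $G_1$. Its image in $G/G_1'$ has at most two conjugates, and they commute, so they generate a normal subgroup of order at most $4$. The quotient by this subgroup is basic, and the claim follows.

Therefore $|X:X\cap G_1'|\le4$. Choose a cyclic $p$-subgroup $Z$ of $G_1$ such that $|G_1:Z|_p$ divides $\lambda$. The transfer from $G_1$ to $Z$ is trivial on $G_1'$, and takes each central element $x$ to $x^{|G_1:Z|}$. So the cyclic group $X\cap G_1'$ has order dividing $\lambda$. Altogether $|Q|\le8\lambda^3\le\lambda^6$, and multiplying over $p\in\pi$ gives the result.
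\end{proof}

To deal with non-abelian chief factors, we define, for a section $Y$ of $G$,
\[
\delta(Y)=\prod_{p\in\pi}\frac{|Y|_p}{\exp(Y)_p}.
\]
The $p$-th factor is the least index of a cyclic subgroup in a Sylow $p$-subgroup of $Y$. Hence $\delta(Y)\le\Lambda$, and $\delta$ does not increase on passing to subgroups. Clearly also $\delta(Y_1\times Y_2)\ge\delta(Y_1)\delta(Y_2)$. For $p\notin\pi$ we have $\lambda_p\le p$, so $|Y|_p\le\exp(Y)_p^2$. It follows that
\begin{equation}\label{e:exp}
|Y|\le\Lambda\exp(Y)^2 .
\end{equation}

\begin{lem}\label{l:simple}
There is an absolute constant $\kappa_1$ with the following property. Let $X\cong T^k$ be a section of $G$, where $T$ is non-abelian simple. Suppose that $X$ is not $\PSL_2(p)$, $\PSL_2(p^2)$ or $\PSL_2(p)^2$ for an odd prime $p$. Then $|X|\le\delta(X)^{\kappa_1}$.
\end{lem}

\begin{proof}
The Sylow $2$-subgroups of $T$ are not cyclic, so $\delta(X)\ge\delta(T)^k\ge2^k$. This disposes of any finite set of groups $T$. By the classification of finite simple groups, we may assume that $T$ is large, and is alternating or of Lie type.

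Let $T=A_n$. For each odd prime $p\le n/3$, the group $T$ has an elementary abelian $p$-subgroup of rank $\lfloor n/p\rfloor\ge3$, and so $p\in\pi$. The estimates of Mertens and Chebyshev give
\[
\log\delta(T)\ \ge\sum_{3\le p\le n/3}\Bigl(\frac np-2\Bigr)\log p\ =\ n\log n-O(n).
\]
Hence $|T|\le\delta(T)^2$ for large $n$, and so $|X|\le\delta(X)^2$.

Let $T$ be of Lie type in characteristic $p$, and let $p^r$ be the largest order of an elementary abelian $p$-subgroup of $T$. We use three facts, which can be read off from \cite[\S3.3 and Table 3.3.1]{GLS} and the order formulae:
\begin{itemize}
\item $|T|\le p^{\kappa_2r}$ for an absolute constant $\kappa_2$;
\item $r=1$ only if $T=\PSL_2(p)$;
\item the Sylow $p$-subgroups are abelian only if $T=\PSL_2(p^r)$.
\end{itemize}
Suppose that $p\notin\pi$. Then $p$ is odd, and a Sylow $p$-subgroup of $X$ has a cyclic subgroup of index at most $p$. As $X$ is perfect, Huppert's theorem makes this Sylow subgroup abelian, of rank at most $2$. So $T=\PSL_2(p^r)$ with $rk\le2$, which was excluded. Hence $p\in\pi$. Also $rk\ge2$, since $X\ne\PSL_2(p)$. Therefore
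\[
\delta(X)\ge p^{rk-1}\ge p^{rk/2}\ge|X|^{1/(2\kappa_2)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{t:all}}]
Let $S$ be the largest soluble normal subgroup of $G$. Every finite soluble group $H$ satisfies $|H|\le|F(H)|^{13/4}$. Indeed, $H/F(H)$ acts faithfully and completely reducibly on $W=F(H)/\Phi(H)$ by a theorem of Gasch\"utz, and so has order at most $|W|^{9/4}$ by the P\'alfy--Wolf theorem; see \cite[Theorems 1.12 and 3.5]{MW}. Since $F(R\cap S)\le F(R)$, Lemma~\ref{l:fit} gives
\[
|R\cap S|\le\Lambda^{20}.
\]

Now put $\overline G=G/S$ and $\overline R=RS/S$. The minimal normal subgroups $X_i$ of $\overline G$ are non-abelian, and $\overline G$ embeds in the direct product of the groups $\Aut(X_i)$. Its image in $\Aut(X_i)$ is monolithic with socle $X_i$. If that image is of projective type, then it is basic, and so $\overline R$ centralises $X_i$.

Let $L$ be the direct product of the remaining $X_i$. Then $\overline R$ embeds in the product of their automorphism groups. By Lemma~\ref{l:simple},
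\[
|L|\le\delta(L)^{\kappa_1}\le\Lambda^{\kappa_1}.
\]
If $X_i\cong T^k$, then $\Aut(X_i)\cong\Aut(T)\wr S_k$. We have $|\Aut(T)|\le|T|^2$, because $T$ is $2$-generated, and $\exp(S_k)=\lcm(1,\dots,k)\le4^k$. So $\Aut(X_i)$ has exponent at most $|X_i|^3$. Hence $\exp(\overline R)\le|L|^3$, and \eqref{e:exp} gives $|\overline R|\le\Lambda^{1+6\kappa_1}$.

Thus $|R|\le\Lambda^{21+6\kappa_1}$. Since $\Lambda\le4s\le(2s)^2$, we may take $\kappa=42+12\kappa_1$.
\end{proof}

\section{Examples, and remarks on what remains}\label{s:rem}

For $N=35$, Theorem~\ref{t:sqfree} gives seven maps up to duality:
\begin{itemize}
\item in row S1, the maps with $(j,k,d,e)=(3,19,1,1)$, $(7,7,1,1)$ and $(1,3,5,1)$, the last with $\sigma_5=1$;
\item in row S2, the map with $(k,d)=(2,7)$ and $\sigma_7=0$;
\item in row S3, the map with $\ell=39$;
\item in row L2, the maps $\cP(3,5)$ and $\cP(3,6)$ over $\F_7$, both of type $\{6,8\}$.
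\end{itemize}
This agrees with the number of non-orientable regular maps of genus $37$ in Conder's census \cite{Con}.

Two details differ from recent preprints. First, row S1 with $(j,k,d,e)=(7,3,5,1)$ gives a map of type $\{70,6\}$ with group $C_5^{\,2}\rtimes(D_7\times D_3)$. It has $175$ vertices, $525$ edges and $15$ faces, so $\chi=-5\cdot67$. This map appears to be absent from the list in \cite{LT1}.

Second, row L3 is empty for $q=5$. The only non-zero triple $(\alpha,\beta,\gamma)$ with sum $4$ and the required pattern of squares is $(1,2,1)$, and it is not admissible. By Theorem~\ref{t:odd}, the examples with group $(\PSL_2(5)\times C_\ell).2$ and $\ell>1$ proposed for row B6 in \cite[Section 6]{CGS} therefore do not exist. This does not affect \cite[Proposition 2.1]{CGS}, the only result of that paper used in our proofs.

The bound in Theorem~\ref{t:all} cannot be replaced by one growing more slowly than $s$. For $n\ge9$, the alternating group $A_n$ is the group of a regular map \cite{Nuz}, and it has no non-trivial basic quotient. So $|R|=|G|>4|\chi|\ge4s$, and $s$ tends to infinity with $n$ by Lemma~\ref{l:sylow}. We have not tried to find the best value of $\kappa$.

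We have not completed the classification for even square-free $\chi$. Proposition~\ref{p:decomp} applies there too, and expresses each map as a parallel product of $G/O(G)$ with dihedral and affine factors. What remains is to list the markings of $G/O(G)$, for which the group-theoretic results of \cite{HLZZ} are the natural starting point. It would also be of interest to refine Theorem~\ref{t:all}(a) to an explicit list of pieces for chiral maps.

\end{document}
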